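\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Order of Vibronic Levels for the Pseudo-Jahn-Teller Centers
in Copper Oxides.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lowest vibronic levels of a $CuO_4^{5-}$ center with close $^1A_{1g}$
and $^1E_u$ terms have been known from a four-Gaussian variational
calculation. We treat the linear vibronic problem without this
approximation and with any finite number of modes. We prove explicit
conditions for a singlet and for a doublet ground state that hold at every
coupling strength. For strong coupling we obtain the exact exponents and
signs of the tunnel splittings. Exactly three strict orders of the tunnel
levels occur, one of which was previously reported to be absent. We also
find a sharp condition for the singlet ground state and, for nearly
degenerate rhombic modes, the position of the singlet-doublet crossover in
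closed form.
\end{abstract}

\maketitle

\section{Introduction.}

In the pseudo-Jahn-Teller (PJT) model of doped cuprates the Zhang-Rice
singlet $^1A_{1g}$ of the hole center lies close to a $^1E_u$ term, and both
couple to the $a_{1g}$, $b_{1g}$, $b_{2g}$ and $e_u$ vibrations. When the
coupling is strong, the adiabatic potential (AP) can have four equivalent
wells. Tunneling then splits the lowest level into $A_{1g}$, $E_u$ and
$\Sigma$, where $\Sigma$ has the symmetry of the stronger rhombic mode.
The order of these levels decides whether the center has an orbital
degeneracy at low temperature.

Moskvin and Panov \cite{MP} classified the minima of the AP and calculated
the tunnel levels with one mode of each symmetry and one Gaussian in each
well. They found that the ground state can be $A_{1g}$ even when the bare
$E_u$ term is lower, and that $\Sigma$ is always the highest of the three
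levels. For equal rhombic Jahn-Teller (JT) energies they argued that a
doublet ground state gives way to a singlet as the $A_{1g}$ admixture grows,
but did not locate the change. A variational calculation does not control
exponentially small differences, so these conclusions need a separate test.

The role of the Berry phase in ordering vibronic levels was explained by Ham
\cite{Ham}. That competing tunnel paths with different phases can change the
ground state is known from other JT systems \cite{Manini,Koizumi}, and WKB
estimates of vibronic tunneling are described in Ref.~\cite{BP}. The ground
state has been identified rigorously at all couplings for the Rabi model
\cite{HH} and for the single-frequency $E-e$ problem \cite{Iwahara}. The
latter proof needs a conserved angular momentum, which is absent here.
Exact tunnel exponents are known for scalar potentials \cite{Simon2,HS} and
for a nondegenerate electronic ground state \cite{Martinez}. In our problem
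the sheets intersect, and contributions of both signs have to be compared.

We prove the following for the spin-singlet problem of Ref.~\cite{MP}.

1. At any coupling and for any number of modes the ground state is $A_{1g}$
or $E_u$. Inequalities (\ref{ca})--(\ref{cc}) are sufficient conditions for
each alternative.

2. At strong coupling the order of the tunnel levels is set by the least of
three path lengths, Eq.~(\ref{orders}). All three orders occur. In
particular, $\Sigma$ can lie below $E_u$.

3. At strong coupling condition (\ref{universal}) gives a singlet ground
state, whatever the $e_u$ and $a_{1g}$ frequencies. For nearly degenerate
rhombic modes the doublet-singlet boundary is given by Eq.~(\ref{cstar}).

Section II defines the model. Section III deals with arbitrary coupling and
Section IV with the tunnel splitting. The explicit strong-coupling criteria
are derived in Section V.

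\section{Vibronic coupling for the multi-mode $CuO_4^{5-}$ center.}

\subsection{Hamiltonian.}

Let $|z\rangle,|x\rangle,|y\rangle$ denote the $^1A_{1g}$, $^1E_u^x$,
$^1E_u^y$ states. The labels $i=z,x,y,\alpha,\beta$ stand for the $a_{1g}$,
$e_u^x$, $e_u^y$, $b_{1g}$, $b_{2g}$ coordinates. The Hamiltonian is
\begin{equation}
H=\frac12\sum_k(P_k^2+\omega_k^2Q_k^2)+\hat M,\qquad
\hat M=-\begin{pmatrix}
\Delta+\phi_z&\phi_x&\phi_y\\
\phi_x&\phi_\alpha&\phi_\beta\\
\phi_y&\phi_\beta&-\phi_\alpha
\end{pmatrix},\qquad
\phi_i=\sum_{k\in i}V_kQ_k .
\label{H}
\end{equation}
The number of modes is finite, uncoupled modes are omitted, and the signs of
the coordinates are chosen so that $V_k>0$. At least one $e_u$ pair is
present. We put
\begin{equation}
K_i(t)=\sum_{k\in i}\frac{V_k^2}{2\omega_k}e^{-\omega_k|t|},\qquad
E^i=\int_0^\infty K_i\,dt=\sum_{k\in i}\frac{V_k^2}{2\omega_k^2},\qquad
\delta=\Delta+E^z-E^\alpha .
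\end{equation}
The $E^i$ are the JT energies. For $i=x,y$ we write $K_e$ and $E^e$.

The vibronic states have symmetry $A_{1g}$, $A_{2g}$, $B_{1g}$, $B_{2g}$ or
$E_u$. The exact lowest level of symmetry $\Gamma$ is denoted by $E_\Gamma$,
with $E_A=E_{A_{1g}}$ and $E_E=E_{E_u}$. A rotation of the axes by $\pi/4$
preserves the form of Eq.~(\ref{H}). It interchanges $\alpha$ with $\beta$
and $B_{1g}$ with $B_{2g}$, so every statement below has a rotated
counterpart.

\subsection{Adiabatic potential.}

For a real unit vector $n=(z,x,y)$ let
\[
A_z=z^2,\quad A_x=2zx,\quad A_y=2zy,\quad A_\alpha=x^2-y^2,\quad A_\beta=2xy .
\]
In the four-well regime \cite{MP} we choose the axes so that $\alpha$ is the
stronger rhombic mode, and hence $\Sigma=B_{1g}$. This regime is defined by
\begin{equation}
\epsilon=E^\alpha-E^\beta>0,\qquad |\delta|<G=4E^e-E^z-E^\alpha .
\label{regime}
\end{equation}
Completing the squares, as in the method of \"Opik and Pryce \cite{OP}, gives
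the lower sheet measured from its minimum:
\begin{equation}
W(Q)=\min_n\Big\{u(n)+\frac12\sum_i\sum_{k\in i}
\omega_k^2\big[Q_k-q_kA_i(n)\big]^2\Big\},\qquad q_k=V_k/\omega_k^2,
\label{W}
\end{equation}
\begin{equation}
u(n)=-\Delta z^2-\sum_iE^iA_i^2+{\rm const}
=G(z^2-c^2)^2+4\epsilon x^2y^2,\qquad
c^2=1-d^2=\frac12\Big(1+\frac\delta G\Big).
\label{u}
\end{equation}
The minimizers in Eq.~(\ref{W}) are the lowest eigenvectors of $\hat M$.
The four wells $Q^{(m)}$ correspond to $n_{1,3}=(c,\pm d,0)$ and
$n_{2,4}=(c,0,\pm d)$. By Eqs.~(\ref{W}) and (\ref{u}), the lowest electronic
level is nondegenerate in each well and the Hessian of $W$ is positive
definite there.

We shall need to know when no lowest eigenvector has $z=0$. This is so if
either
\begin{align}
&\phi_x>0,\quad\phi_y>0,\quad\phi_\beta\ge0,\qquad\text{or}\label{z1}\\
&\Delta+\phi_z>(\phi_\alpha^2+\phi_\beta^2)^{1/2}.\label{z2}
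\end{align}
In the first case the Perron-Frobenius theorem makes all three components
positive. In the second, $|z\rangle$ has a lower energy than any vector with
$z=0$. In both cases the lowest level is nondegenerate, since a
two-dimensional eigenspace contains a vector with $z=0$.

\section{Vibronic levels at arbitrary coupling.}

Condition (\ref{regime}) is not assumed in this section. We put $\hbar=1$ and
subtract the zero-point energy of the free oscillators.

\subsection{Even levels.}

The reflection $R_x$ changes the sign of $|x\rangle$ and of the $x$ and
$\beta$ coordinates, and $R_y$ is defined likewise. The sectors
$(R_x,R_y)=(+,+)$, $(-,+)$, $(+,-)$, $(-,-)$ contain, respectively, the
$A_{1g}$ and $B_{1g}$ states, the $E_u^x$ states, the $E_u^y$ states, and the
$B_{2g}$ and $A_{2g}$ states.

We use occupation numbers for the $x,y,\beta$ modes and coordinates for the
$z,\alpha$ modes. For a given electronic state and given occupation numbers,
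the diagonal part of $H$ is a shifted oscillator with a positive heat kernel.
All other matrix elements are nonpositive.

These elements connect all states of a sector. Two successive transitions
between the same pair of electronic states can create, remove or redistribute
quanta of the corresponding modes. Hence, with the electron in $|z\rangle$,
only the parities of the total $x$, $y$ and $\beta$ occupations matter. If
$\beta$ modes are present, the circuit $z\to x\to y\to z$ reverses all three
parities. The remaining invariants are $R_x$ and $R_y$.

Thus $e^{-TH}$ has a strictly positive kernel in each sector, and the lowest
state of the sector is nondegenerate and positive \cite{RS}. The diagonal
reflection $x\leftrightarrow y$ preserves positivity and the sectors $(+,+)$
and $(-,-)$. Their lowest states are therefore even under it, and are
$A_{1g}$ and $B_{2g}$. Together with the rotated statement this gives
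\begin{equation}
E_A<E_{B_{1g}}<E_{A_{2g}},\qquad E_A<E_{B_{2g}}<E_{A_{2g}} .
\label{even}
\end{equation}

Let $a^\dagger$ create an $x$ quantum of the lowest $e_u$ frequency
$\omega_0$. Then
$[H,a^\dagger]=\omega_0a^\dagger-v(|z\rangle\langle x|+|x\rangle\langle z|)$
with $v>0$. Between the positive $A_{1g}$ and $E_u^x$ states both
$a^\dagger$ and the bracket have positive matrix elements. It follows that
\begin{equation}
E_E<E_A+\omega_0 .
\label{soft}
\end{equation}

\subsection{The singlet and the doublet.}

It remains to compare $E_A$ with $E_E$, which belong to different sectors.
Write $f_+=\max(f,0)$, and let inequalities between the functions $K_i$ hold
for all $t$. We shall prove that
\begin{align}
K_e\ge K_\beta,\quad \delta>\int_0^\infty(K_z-3K_\alpha)_+\,dt
&\quad\Longrightarrow\quad E_A<E_E<E_{B_{2g}},\label{ca}\\
K_e\le K_\beta,\quad \delta<-\int_0^\infty(3K_\alpha-K_z)_+\,dt
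&\quad\Longrightarrow\quad E_E<E_A,\label{cb}\\
\text{one $e_u$ mode},\quad \delta\le-\tfrac{16}{3}E^e
&\quad\Longrightarrow\quad E_E<E_A.\label{cc}
\end{align}

\subsubsection{Well-separated terms.}

Without the $e_u$ modes the two terms decouple. Their lowest energies are
$\varepsilon_A=-\Delta-E^z$ and $\varepsilon_E\le-E^\alpha$, so
$D=\varepsilon_A-\varepsilon_E\ge-\delta$. Let $D>0$ and
$\hat P=|z\rangle\langle z|$. The $e_u$ coupling is bounded below by
$-D\hat P-(\phi_x^2+\phi_y^2)(1-\hat P)/D$. Therefore
\[
H-\varepsilon_E\ge\big[H_e-(\phi_x^2+\phi_y^2)/D\big](1-\hat P),
\]
where $H_e\ge0$ is the free $e_u$ Hamiltonian. In an even state the
components $|x\rangle,|y\rangle$ carry an odd number of $e_u$ quanta. On that
subspace the square bracket is nonnegative for large $D$. For one $e_u$ mode
its lowest value there is $\omega_e(2\sqrt{1-4E^e/D}-1)$, which is
nonnegative for $D\ge16E^e/3$.

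On the other hand $E_E<\varepsilon_E$, because the decoupled doublet has mean
energy $\varepsilon_E$ and is not an eigenstate. This proves (\ref{cc}). It
also shows that, for any set of modes, $E_u$ is strictly lowest when
$-\Delta$ is large.

\subsubsection{Positive expansion.}

Assume the conditions in (\ref{ca}), and pass to the basis
$|\pm\rangle=(|z\rangle\pm|x\rangle)/\sqrt2$, $|y\rangle$. The diagonal
elements of $-\hat M$ become $\frac12(\Delta+\phi_z+\phi_\alpha)\pm\phi_x$ and
$-\phi_\alpha$. The off-diagonal ones are
\[
f=\tfrac12(\Delta+\phi_z-\phi_\alpha)\quad(+\leftrightarrow-),\qquad
\phi_\pm=(\phi_y\pm\phi_\beta)/\sqrt2\quad(\pm\leftrightarrow y).
\]
Put $g_\zeta=R_x$ for $\zeta=1$ and $g_\zeta=R_xR_y$ for $\zeta=-1$. This
operation interchanges $|+\rangle$ and $|-\rangle$ and multiplies $|y\rangle$
by $\zeta$.

We eliminate the oscillators from ${\rm Tr}\,g_\zeta e^{-TH}$ in the usual way
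\cite{Feynman}. The $\phi_i(t)$ become independent Gaussian functions with
covariances $\sum_{\nu\in\mathbb Z}(\pm1)^\nu K_i(t-t'+\nu T)$, where the sign
is the parity of $\phi_i$ under $g_\zeta$. Next we expand in the off-diagonal
elements. The series converges absolutely, since the fields have finite
exponential moments. Each electronic history contributes the mean of $e^X$
times a product of factors $f$ and $\phi_\pm$, where $X$ is the time integral
of the diagonal elements. This mean has three parts.

a) The factor $\langle e^X\rangle$ is positive, independent of $\zeta$, and
nondecreasing in $\Delta$.

b) The weight $e^X$ shifts each $f(t)$ by its covariance with $X$. Let
$\chi(t)$ equal 1 when the electron is in $|y\rangle$ and 0 otherwise,
continued periodically. The shifted mean is
\begin{align}
\bar f(t)&=\frac\Delta2+\int_{-\infty}^\infty
\Big[\tfrac14(K_z-K_\alpha)(t-t')\,(1-\chi(t'))
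+\tfrac12K_\alpha(t-t')\,\chi(t')\Big]dt'\nonumber\\
&=\frac\delta2+\frac14\int_{-\infty}^\infty
(3K_\alpha-K_z)(t-t')\,\chi(t')\,dt' .
\label{fbar}
\end{align}
It is positive by assumption and increases with $\Delta$. A contraction of
two factors $f$ is a sum of values of $\frac14(K_z+K_\alpha)\ge0$. Neither
quantity depends on $\zeta$.

c) The $\phi_\pm$ are independent of $X$ and $f$. Their contractions are
\[
\langle\phi_a(t)\phi_b(t')\rangle=\frac12\sum_\nu\zeta^\nu
\big[K_e+ab(-1)^\nu K_\beta\big](t-t'+\nu T),\qquad a,b=\pm1,
\]
and each square bracket is nonnegative.

Collecting the even and the odd powers of $\zeta$, we find
\[
{\rm Tr}\,g_\zeta e^{-TH}
=\big[1+O(e^{-T\omega_0})\big](\Phi_0+\zeta\Phi_1),
\]
where $\Phi_0$ and $\Phi_1$ are nonnegative and nondecreasing in $\Delta$.
The prefactor is the free trace over the $e_u$ and $\beta$ modes. Its
estimate uses the fact that $K_e\ge K_\beta$ excludes $\beta$ frequencies
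below $\omega_0$.

Let $Z_{\pm\pm}$ be the traces of $e^{-TH}$ over the four sectors. The
half-sum and half-difference of the two equations give, as $T\to\infty$,
\begin{equation}
\Phi_0=Z_{++}-Z_{-+}+O(e^{-T(E_E+\gamma)}),\qquad
\Phi_1=Z_{+-}-Z_{--}+O(e^{-T(E_E+\gamma)}),
\label{Phi}
\end{equation}
where $\gamma>0$ by Eq.~(\ref{soft}). Since $\Phi_{0,1}\ge0$, we obtain
$E_A\le E_E\le E_{B_{2g}}$.

Suppose that one of these is an equality at some admissible $\Delta$. The
lowest levels of the sectors are nondegenerate, so the leading terms in
Eq.~(\ref{Phi}) cancel. The corresponding $\Phi$ then decays at a rate
strictly greater than $E_E(\Delta)$. By monotonicity it decays at least as
fast for slightly smaller $\Delta$. The levels are continuous, so the
cancellation must persist there. Nondegenerate levels are analytic in
$\Delta$ \cite{RS}, and the equality would hold for all $\Delta$. This
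contradicts the result for large $-\Delta$ and proves (\ref{ca}).

For (\ref{cb}) we reverse the sign of $|-\rangle$, and take $g_1=-R_xR_y$ and
$g_{-1}=-R_x$. Then $f$ is replaced by $-f$, whose shifted mean is positive by
Eq.~(\ref{fbar}). In part c), $K_e$ and $K_\beta$ change places. We get
$\Phi_0=Z_{-+}-Z_{++}$ up to terms exponentially smaller than
$e^{-T\min(E_A,E_E)}$, and so $E_E\le E_A$. Now $e^{-T\Delta/2}\Phi_0$ is
nonincreasing in $\Delta$, and equality is excluded as before.

When $K_e=K_\beta$ and $K_z=3K_\alpha$, conditions (\ref{ca}) and (\ref{cb})
meet at $\delta=0$, so both thresholds are attained. Another consequence
concerns the case $V_z=0$, equal frequencies and $E^e\ge E^\alpha>E^\beta$.
The rotated form of (\ref{ca}) then gives $E_A<E_E<E_\Sigma$ for all
$\Delta>E^\beta$, at every coupling strength.

\section{Tunnel splitting.}

From now on we assume (\ref{regime}). Strong coupling means $\hbar\to0$ at
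fixed $\Delta$, $V_k$ and $\omega_k$, so that the ratios of JT energies to
vibrational quanta grow together. This limit is always taken first.

\subsection{Tunnel paths.}

The length of a path is $\int\sqrt{2W}\,|dQ|$, and $\ell(Q,Q')$ is the
corresponding (Agmon) distance. Let a path from well $m$ to well $m'$ avoid
the degeneracies of the lowest electronic level. The lowest eigenvector,
continued from $n_m$, arrives at $\pm n_{m'}$. We call this sign the sign of
the path. A path that meets a degeneracy is given both signs. A path on which
no lowest eigenvector has $z=0$ is positive only.

Let $S_q$ be the distance between neighboring wells. Let $S_+$ and $S_-$ be
the least lengths of positive and of negative paths between opposite wells,
and put $S_d=\min(S_+,S_-)\le2S_q$. The least length for a given sign is
attained. Indeed, paths of bounded length have uniformly convergent
subsequences after reparametrization, length is lower semicontinuous, and each
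sign class is closed under uniform limits.

Consider a shortest path between two wells that meets no third well. We
parametrize it by $t\in\mathbb R$ so that $\dot Q^2/2=W$. Its length then
equals the action $\int(\dot Q^2/2+W)dt$, while for a general path the action
is at least the length. We insert Eq.~(\ref{W}) and minimize first over $Q$
at a given measurable $n(t)$. This gives
\begin{equation}
\phi_i(t)=\int K_i(t-t')A_i(n(t'))\,dt',
\label{field}
\end{equation}
\begin{equation}
{\cal S}[n]=\int u(n)\,dt+\frac14\sum_i\iint K_i(t-t')
\big[A_i(n(t))-A_i(n(t'))\big]^2dt\,dt' .
\label{action}
\end{equation}
Thus the distance is the minimum of ${\cal S}$ over functions $n(t)$ that
approach the two wells as $t\to\mp\infty$. The lowest eigenvector along a
shortest path is a minimizer. Conversely, every minimizer is, for almost all
$t$, a lowest eigenvector in its own fields (\ref{field}).

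We apply this to a shortest path from well 1 to well 2. Replacing $n$ by
$\tilde n=(|z|,|x|,|y|)$ leaves $u$, $A_z$ and $A_\alpha$ unchanged and
replaces the other $A_i$ by their moduli. This would lower ${\cal S}$ if $A_x$
or $A_y$ took both signs. Hence $A_x,A_y\ge0$ almost everywhere, and
$\phi_x,\phi_y>0$ at all times.

The function $\tilde n$ is also a minimizer, and its fields obey (\ref{z1}).
So $z\neq0$ almost everywhere, and $A_\beta=A_xA_y/2z^2\ge0$. The original
path therefore obeys (\ref{z1}) as well and is positive only. We conclude that
\begin{equation}
\text{the least length of a negative path between neighboring wells
exceeds }S_q .
\label{qsign}
\end{equation}

\subsection{Exact exponents and signs.}

We shall prove that
\begin{equation}
E_\Sigma-E_A=e^{-(S_q+o(1))/\hbar},\qquad
\Big|E_E-\frac{E_A+E_\Sigma}2\Big|\le e^{-(S_d-o(1))/\hbar},
\label{split1}
\end{equation}
and that, for $s=\pm1$,
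\begin{equation}
E_E-\frac{E_A+E_\Sigma}2=s\,e^{-(S_s+o(1))/\hbar}\qquad
\text{if }S_s<\min(S_{-s},2S_q).
\label{split2}
\end{equation}
Consequently, for small $\hbar$ the order is determined by the length that is
strictly least:
\begin{equation}
\begin{array}{lll}
\text{a)}& S_q\ \text{least}:\quad&E_A<E_E<E_\Sigma,\\
\text{b)}& S_+\ \text{least}:&E_A<E_\Sigma<E_E,\\
\text{c)}& S_-\ \text{least}:&E_E<E_A<E_\Sigma .
\end{array}
\label{orders}
\end{equation}
In particular, the ground state is the singlet whenever $\min(S_q,S_+)<S_-$.

We use traces twisted by a symmetry operation, as in instanton calculus
\cite{ZJ}, and large deviations, as in Ref.~\cite{Simon2}. The time is chosen
of order $1/\hbar$. This is long enough to remove the vibrational excitations,
and short enough for non-adiabatic effects to leave the exponent unchanged.
Below, $C$ denotes positive constants independent of $\hbar$.

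\subsubsection{Twisted traces.}

We count energy from the bottom of the AP and put
$H_W=-\frac12\hbar^2\nabla^2+W$. By the harmonic approximation
\cite{Simon1}, there are $e_0,\gamma>0$ such that $H_W$ has exactly four
levels below $\hbar(e_0+\gamma)$, each equal to $\hbar e_0+o(\hbar)$. The
Dirichlet ground state in a small ball around a well has the same asymptotic
energy and approaches the oscillator Gaussian.

The same localization argument applies to $H$. Near a well we pass to a
smooth electronic basis containing the lowest eigenvector. This changes
$\|\hbar\nabla\Psi\|$ by $O(\hbar)\|\Psi\|$, and hence the low energies by
$o(\hbar)$. The four lowest states carry the permutation representation of
the wells, $A_{1g}+E_u+\Sigma$.

Fix $L>2S_q/\gamma$ and let $T=\lceil L/\hbar\rceil$. For the rotations
$g=C_4,C_2$ define $Z(g)=e^{Te_0}{\rm Tr}\,g^{-1}e^{-TH/\hbar}$, and put
$w_\Gamma=e^{T(e_0-E_\Gamma/\hbar)}=e^{o(1/\hbar)}$. Since
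${\rm Tr}\,e^{-H/\hbar}$ is bounded by a power of $1/\hbar$, we have
\begin{equation}
Z(C_4)=w_A-w_\Sigma,\qquad Z(C_2)=w_A+w_\Sigma-2w_E,
\label{traces}
\end{equation}
with errors at most $e^{-(\gamma L-o(1))/\hbar}$.

The Feynman-Kac formula gives
$Z(g)=\int d{\cal P}\,{\rm tr}(g^{-1}\hat F)$. The integral runs over
``loops'' with $Q(T)=gQ(0)$. The positive measure ${\cal P}$ is the pinned
Wiener measure of variance $\hbar t$, integrated over $Q(0)$ and multiplied by
$\exp(Te_0-\int W\,dt/\hbar)$. It is invariant under time shifts if the loops
are continued by $Q(t+T)=gQ(t)$. The matrix $\hat F$ is the ordered
exponential of $-(\hat M-\lambda)/\hbar$, where $\lambda$ is the lowest
eigenvalue of $\hat M$. In particular $\|\hat F\|\le1$.

For $g=C_4$ put $S=S_q$ and $s=1$. For $g=C_2$ put $S=S_s$ and assume the
condition in (\ref{split2}). By (\ref{qsign}) or by that condition, there is
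an $S'$ with $S<S'<2S_q$ such that all paths of sign $-s$ from a well to its
image are longer than $S'$. The set
\[
\Omega=\big\{Q:\ \min_m[\ell(Q^{(m)},Q)+\ell(Q,gQ^{(m)})]\le S'\big\}
\]
is compact and $g$-invariant, has the wells in its interior, and contains no
degeneracy. We call a loop {\it good} if it stays in $\Omega$ and its
continued lowest eigenvector obeys $n(T)=s\,g\,n(0)$.

\subsubsection{The electronic factor.}

Divide $[0,T]$ into an even number of equal steps of duration between $\hbar$
and $2\hbar$. Let $b_j$ be the diameter of the path during step $j$. For free
Brownian motion the $O(\hbar^{-2})$ variables $b_j/\hbar$ are independent and
have Gaussian tails. On either half of the period, the pinned measure is at
most a constant times the free one. Fix a small $b>0$. By the exponential
Chebyshev inequality, all loops in $\Omega$, apart from a set of weight
$e^{-C/\hbar^2}$, satisfy
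\begin{equation}
\max_jb_j\le b,\qquad\sum_jb_j^2\le\hbar^{-1/2}.
\label{calm}
\end{equation}

Take a good loop obeying (\ref{calm}). Let $\theta_j$ be the angle between an
evolving electronic vector and $n$ at the start of step $j$. During the step
the evolution differs by $O(b_j)$ from the evolution at frozen $Q$. The
latter preserves $n$ and contracts its complement, since the electronic gap is
bounded below on $\Omega$. Hence, with some $\kappa<1$,
\[
\theta_{j+1}\le\kappa\theta_j+Cb_j\qquad\text{if }\theta_j\le\pi/4 .
\]
For small $b$ the cone $\theta\le\pi/4$ is thus preserved, and
$\sum\theta_j^2\le C\hbar^{-1/2}$.

The logarithm of the norm of the vector decreases at a rate of at most
$C\theta(t)^2/\hbar$, and so by at most $C(\theta_j+b_j)^2$ in step $j$.
Therefore $sg^{-1}\hat F$ maps the cone around $n(0)$ into itself and has an
eigenvector there with eigenvalue at least $\exp(-C\hbar^{-1/2})$. Because of
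the gap, $\hat F$ contracts areas by a factor $e^{-CT/\hbar}$, so the other two
eigenvalues are negligible. It follows that
\begin{equation}
s\,{\rm tr}(g^{-1}\hat F)\ge\exp(-C\hbar^{-1/2}).
\label{factor}
\end{equation}

\subsubsection{The weights of the loops.}

We use the Schilder-Varadhan estimates on a fixed time interval
\cite{DZ,Simon2}. The integral of $\exp(-\int Wdt/\hbar)$ over a closed set
of Brownian paths is at most $e^{-(I-o(1))/\hbar}$, where $I$ is the least
action on the set. Over a tube around a smooth path with pinned ends it is at
least $e^{-(I+o(1))/\hbar}$, where $I$ is the action of that path. The bounds
are locally uniform in the prescribed end points.

{\it Lower bound.} Given $\eta>0$, choose a smooth path of sign $s$ in the
interior of $\Omega$, from $Q^{(1)}$ to $gQ^{(1)}$, with finite duration and
action below $S+\eta$. Consider loops that follow it in a thin tube and then
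stay in a small ball around $gQ^{(1)}$. They are good. If the ends of the
first stage lie in sufficiently small fixed neighborhoods of the wells, its
kernel is at least $e^{-(S+2\eta)/\hbar}$. The kernel of the second stage,
integrated over these neighborhoods, is at least its Dirichlet ground-state
term $e^{-Te_0+o(1/\hbar)}$. Since $\eta$ is arbitrary,
\begin{equation}
{\cal P}(\text{good})\ge e^{-(S+o(1))/\hbar}.
\label{good}
\end{equation}

{\it Upper bound.} Surround the wells by closed balls of small radius $r$.
A {\it passage} is a piece of a loop between consecutive visits to the balls.
It is {\it trivial} if it returns to the same ball, stays in the interior of
$\Omega$ and is positive. A nontrivial passage must leave a fixed
neighborhood of the well, so its length exceeds some $\ell_0>0$ independent
of $r$. Lengths in the next paragraph are given up to errors that vanish with
$r$.

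A loop that meets the balls contains a passage between balls related by
$g^{\pm1}$, of length at least $S$. The only exception occurs for $g=C_2$,
where the loop may instead contain two passages between neighbors, of total
length at least $2S_q$. Suppose that the loop is not good and is not such an
exception. Then either the passage just mentioned has sign $-s$ or leaves the
interior of $\Omega$, or there is a second nontrivial passage. In all cases
one or two passages have total length at least $S''=\min(S',S+\ell_0)>S$.

Choose a time $T_1$ so large that $\int Wdt>S''$ whenever the path avoids the
balls for that long. Every loop that is not good then has one or two disjoint
time windows, of bounded duration and with integer ends, which contain either
such a stay or the passages just found. Overlapping windows are merged. There
are $O(T^2)$ choices of the windows.

For each choice we bound the trace by a product of operator norms. The Schur
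test and the large-deviation bound give $e^{-(S''-\eta)/\hbar}$ for the
windows, with $\eta\to0$ as $r,\hbar\to0$. Distant end points do not matter,
because a window with a passage must reach a ball. The remaining stretches are
propagated by $e^{-tH_W/\hbar}$. Taking the trace norm on the longest of them,
we get a factor $e^{-Te_0+o(1/\hbar)}$. The same argument applies to the set of
all loops, with $S$ in place of $S''$. Thus
\begin{equation}
{\cal P}(\text{not good})\le e^{-(S''-o(1))/\hbar},\qquad
{\cal P}(\text{all})\le e^{-(S-o(1))/\hbar}.
\label{bad}
\end{equation}
For $g=C_2$ the second bound holds with $S=S_d$, without any condition on
$S_\pm$.

Equations (\ref{factor})--(\ref{bad}) give $Z(g)=s\,e^{-(S+o(1))/\hbar}$. For
$g=C_4$, Eq.~(\ref{traces}) then yields the first formula in (\ref{split1}).
That formula implies
$w_A+w_\Sigma=2\sqrt{w_Aw_\Sigma}+e^{-(2S_q+o(1))/\hbar}$. Inserting this in
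$Z(C_2)$ yields the rest of (\ref{split1}) and Eq.~(\ref{split2}).

\section{Symmetry of the ground tunnel state.}

\subsection{A general condition for the singlet.}

Put $K_*=\max(K_\alpha,K_\beta)$ and $E^*=\int_0^\infty K_*dt$. For any number
of modes, the strong-coupling ground state is $A_{1g}$ if
\begin{equation}
\Delta+E^z>E^* .
\label{universal}
\end{equation}
Since $E^*\le E^\alpha+E^\beta$, the inequality
$\Delta+E^z>E^\alpha+E^\beta$ suffices for all frequencies. If
$K_\alpha\ge K_\beta$, as for equal rhombic frequencies, condition
(\ref{universal}) is simply $c^2>1/2$.

If $S_d=2S_q$ we are in case a). Otherwise take any shortest path between
opposite wells, and write its lowest eigenvector as
\[
n=\big(\sqrt{1-\rho},\ \sqrt\rho\cos\tfrac\vartheta2,\
\sqrt\rho\sin\tfrac\vartheta2\big).
\]
We replace $\rho$ by $\tilde\rho=\min(\rho,1-\rho)$, a reflection of the kind
used in two-point rearrangements \cite{BT}. It leaves $A_x$ and $A_y$
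unchanged. Condition (\ref{universal}) implies $d^2<1/2$, so
$\mu=\rho-\tilde\rho\ge0$ vanishes outside a bounded interval.

Let a prime denote the value at $t'$, and put
$\Pi=\rho\rho'-\tilde\rho\tilde\rho'$. Checking the cases in which none, one
or both of $\rho,\rho'$ exceed $1/2$, we find $0\le\Pi\le(\mu+\mu')/2$.
Equations (\ref{u}) and (\ref{action}) now give
\begin{align*}
{\cal S}[\tilde n]-{\cal S}[n]
&=-\Delta\int\mu\,dt+\frac12\iint\Big[K_z(\Pi-\mu-\mu')
+\Pi\,(K_\alpha\cos\vartheta\cos\vartheta'
+K_\beta\sin\vartheta\sin\vartheta')\Big]dt\,dt'\\
&\le-(\Delta+E^z-E^*)\int\mu\,dt .
\end{align*}
Hence $\rho\le1/2$ almost everywhere. By Eq.~(\ref{field}), $\phi_z\ge E^z$ and
$(\phi_\alpha^2+\phi_\beta^2)^{1/2}\le E^*$ at all times, so (\ref{z2}) holds.
Every shortest path is therefore positive only. This means $S_+<S_-$ and
proves the claim.

\subsection{Dependence on the vibrational frequencies.}

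In the rest of the paper there is at most one mode of each symmetry, as in
Ref.~\cite{MP}. With $\xi_i=Q_i/q_i$,
\begin{equation}
W=\min_n\Big\{u+\sum_iE^i(\xi_i-A_i)^2\Big\},\qquad
\sqrt{2W}\,|dQ|=2\sqrt W\Big(\sum_iE^id\xi_i^2/\omega_i^2\Big)^{1/2}.
\label{xi}
\end{equation}
We vary $\omega_e$ at fixed $\Delta$, JT energies and other frequencies. This
leaves the AP unchanged.

\subsubsection{Slow $e_u$ mode.}

Let $w(\xi_x,\xi_y)$ be the minimum of $W$ over the even coordinates. As
$\omega_e\to0$, the products $\omega_eS_q$ and $\omega_eS_d$ tend to the
distances in the plane with length element $2\sqrt{E^ew}\,|d\vec\xi|$. The
lower bound follows by projection. For the upper bound we lift a plane path
with piecewise constant, nearly optimal even coordinates. The finitely many
readjustments have lengths independent of $\omega_e$.

Let $l$ be the plane distance from a well to the diagonals
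$|\xi_x|=|\xi_y|$. By reflection, neighboring wells are $2l$ apart. The
origin is farther than $l$ from a well, because $w(0)>0$ and every point at
radius $r$ is within $r/\sqrt2$ of a diagonal. A shortest path between
opposite wells either passes through the origin or meets the diagonals at two
different points. In both cases it is longer than $2l$.

Hence, {\it for every four-well AP, a sufficiently slow $e_u$ mode gives the
order} a), whichever bare term is lower.

\subsubsection{Fast $e_u$ mode.}

A sudden jump from $n_1$ to $n_3$ in Eq.~(\ref{action}) gives
\begin{equation}
S_d\le8c^2d^2E^e/\omega_e .
\label{jump}
\end{equation}
The minimum of $W$ over $\xi_x,\xi_y$ vanishes at only two points in the space
of even coordinates, one for wells 1 and 3 and one for wells 2 and 4. So $S_q$
stays bounded away from zero as $\omega_e\to\infty$. For the same reason, on a
shortest path from 1 to 3 the even coordinates tend uniformly to their values
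in well 1. These values satisfy
\[
\xi_\alpha=d^2,\qquad\xi_\beta=0,\qquad
\Delta+\phi_z-\phi_\alpha=4E^e(c^2-d^2).
\]
If $c>d$, condition (\ref{z2}) therefore holds on all shortest paths. Thus
{\it for $c^2>1/2$ a sufficiently fast $e_u$ mode gives the order} b), with
$\Sigma$ below $E_u$.

Now let $c<d$ and $E^\alpha\ge2\max(E^e,E^\beta)$. For large $\omega_e$ a
shortest path has $\xi_\alpha>1/2$ and $\phi_\alpha>\Delta+\phi_z$. Put
$\xi_y=\xi_\beta=0$, and replace $(x,y)$ by $(\pm\sqrt{x^2+y^2},0)$ with the
sign of $z\xi_x$. This lowers the expression in braces in Eq.~(\ref{xi}) by at
least
\[
4y^2(E^\alpha\xi_\alpha-E^ez^2-E^\beta x^2)\ge0 .
\]
The path would thus be shortened unless $\xi_y=\xi_\beta=0$ on it already.
There $|y\rangle$ is decoupled and $|x\rangle$ has the lowest diagonal energy.
The lowest eigenvector is then nondegenerate and has $x\ne0$, so it arrives at
$(-c,d,0)=-n_3$. We obtain the order c). In particular, the bound $c^2>1/2$
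found above for $K_\alpha\ge K_\beta$ cannot be lowered.

An explicit example of order b) is $E^z=E^\beta=0$, $E^\alpha=2E^e$ and
$\Delta=8E^e/3$, so that $d^2=1/3$. With $\rho=x^2+y^2$ we have
$4x^2y^2\ge(\rho-|A_\alpha|)^2$, and
\[
W\ge2E^e\min_n\big[(\rho-\tfrac13)^2+(\rho-|A_\alpha|)^2
+(\xi_\alpha-A_\alpha)^2\big]\ge\tfrac23E^e(|\xi_\alpha|-\tfrac13)^2 .
\]
A path between neighbors takes $\xi_\alpha$ from $1/3$ to $-1/3$. By
(\ref{z2}), a negative path must reach $|\xi_\alpha|=2/3$ and return. So
$S_q,S_-\ge4E^e/(9\sqrt3\,\omega_\alpha)$, whereas Eq.~(\ref{jump}) gives
$S_d\le16E^e/9\omega_e$. The order is b) whenever
$\omega_e>4\sqrt3\,\omega_\alpha$.

\subsubsection{Equal frequencies.}

We first record two bounds valid for all frequencies. By Eq.~(\ref{W}),
$\sqrt W$ has Lipschitz constant $\omega_{\max}/\sqrt2$. Hence
\begin{equation}
W(Q)\le\omega_{\max}\,\ell(Q^{(m)},Q),\qquad S_-\ge2Gc^4/\omega_{\max}.
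\label{lip}
\end{equation}
The second inequality holds because a negative path contains a point where a
lowest eigenvector has $z=0$, and there $W\ge Gc^4$. On the path
$\xi_i=A_i(n)$ with $n=(c,d\cos\frac\vartheta2,d\sin\frac\vartheta2)$ we have
$W\le\epsilon d^4\sin^2\vartheta$, so
\begin{equation}
S_q\le2\sqrt\epsilon\,d^3\int_0^\pi\sin\vartheta
\Big[\frac{E^ec^2}{\omega_e^2}
+\frac{E^\alpha d^2\sin^2\vartheta}{\omega_\alpha^2}
+\frac{E^\beta d^2\cos^2\vartheta}{\omega_\beta^2}\Big]^{1/2}d\vartheta .
\label{arc}
\end{equation}

Take the coupling ratios of Fig.~6 in Ref.~\cite{MP} with a common frequency
$\omega$, that is, $E^z=0$, $E^\alpha=E^e/4$ and $E^\beta=E^e/16$. Then
$S_q\le4d^3[\epsilon(E^ec^2+E^\alpha d^2)]^{1/2}/\omega$, which decreases with
$c$. For $c^2\ge1/3$ we get $S_q\le2E^e/3\omega$ and $S_-\ge5E^e/6\omega$.
The strong-coupling ground state is therefore the singlet throughout the part
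$\Delta\ge-E^e$ of the four-well range. This confirms the inversion of the
bare order found variationally in Ref.~\cite{MP}.

\subsection{Near degeneracy of the rhombic JT energies.}

We now fix $E^e$, $E^z$, $E^\alpha$ and the frequencies, and put
\begin{equation}
S_1=\frac{16\sqrt{GE^e}}{3\omega_e}\,c^3,\qquad
S_2=\frac{4\sqrt{\epsilon E^\alpha}}{\bar\omega},\qquad
\frac1{\bar\omega}=\frac12\int_0^\pi\sin\vartheta
\Big(\frac{\sin^2\vartheta}{\omega_\alpha^2}
+\frac{\cos^2\vartheta}{\omega_\beta^2}\Big)^{1/2}d\vartheta .
\end{equation}

First let $c\to0$. The following estimates are uniform in $\epsilon$. The
path $\xi_i=A_i(n)$ with $n=(z,\sqrt{1-z^2},0)$, $|z|\le c$, joins wells 1
and 3. On it $W\le G(c^2-z^2)^2$ and $|dQ|=(2q_e+O(c))|dz|$. Hence
$S_d\le(1+o(1))S_1$.

A negative path contains a point where a lowest eigenvector has $z=0$, and
there $W\ge E^e(\xi_x^2+\xi_y^2)$. Suppose its length is $O(c^3)$. By
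Eq.~(\ref{lip}), the variable $p=(\xi_x^2+\xi_y^2)^{1/2}/2c$ then falls from
$d$ to $O(\sqrt c)$ and returns. For $p\le1$ we have
$W\ge Gc^4[(1-p^2)^2-O(c)]$. Indeed, either $W>Gc^4$, or Eq.~(\ref{xi}) forces
$|z|=cp+O(c^2)$. Integrating over $p$, we get
\begin{equation}
S_d\le(1+o(1))S_1,\qquad S_-\ge(1-o(1))S_1 .
\label{S1}
\end{equation}

At fixed $\epsilon$, Eqs.~(\ref{u}) and (\ref{lip}) keep $n$ near $(0,1,0)$ on
any sufficiently short path from well 1. So $S_q$ and $S_+$ stay bounded away
from zero, $S_-\sim S_1$, and the order is c) for small $c$. In this limit the
exponent of the Gaussian overlap of opposite wells (Ref.~\cite{MP}, Table II,
$V_z=0$) is $8\sqrt{GE^e}\,c^3/\omega_e$. This is $3/2$ times the exact tunnel
exponent.

Now let $\epsilon\to0$ as well. On a path of vanishing length $W=o(1)$, by
Eq.~(\ref{lip}). Hence
$(\xi_\alpha,\xi_\beta)=(\cos\vartheta,\sin\vartheta)+o(1)$, where $\vartheta$
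labels the nearest point of the corresponding ellipse in the
$(Q_\alpha,Q_\beta)$ plane. All lowest eigenvectors are close to
$\pm(0,\cos\frac\vartheta2,\sin\frac\vartheta2)$, so the level is
nondegenerate.

The projection on the ellipse stretches Euclidean lengths by at most
$1+o(1)$. In addition,
\[
W\ge\min_A\big[\epsilon A^2+E^\beta(\xi_\beta-A)^2\big]
=\epsilon\,\xi_\beta^2E^\beta/E^\alpha .
\]
Each advance of $\vartheta$ by $\pi$ therefore costs at least $(1-o(1))S_2$. A
path between neighbors needs one such advance, and a positive path between
opposite wells needs two. Together with Eq.~(\ref{arc}) this gives
\begin{equation}
S_q=(1+o(1))S_2,\qquad S_+\ge(2-o(1))S_2 .
\label{S2}
\end{equation}
If instead $c$ stays bounded away from zero as $\epsilon\to0$, then $S_q<S_-$
directly from Eqs.~(\ref{lip}) and (\ref{arc}).

The lengths $S_1$ and $S_2$ are equal at
\begin{equation}
c_*^3=\frac{3\omega_e}{4\bar\omega}
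\sqrt{\frac{(E^\alpha-E^\beta)E^\alpha}{GE^e}} .
\label{cstar}
\end{equation}
Equations (\ref{orders}), (\ref{S1}) and (\ref{S2}) now give the following
for every $\eta>0$ and all sufficiently small $\epsilon$. The strong-coupling
ground state is the doublet for $0<c<(1-\eta)c_*$ and the singlet for
$(1+\eta)c_*<c<1$. In terms of $\Delta$, the doublet survives inside the
four-well regime only in a strip of asymptotic width
$2Gc_*^2\propto(E^\alpha-E^\beta)^{1/3}$.

\section{Conclusions}

We have studied the lowest levels of the
$({}^1A_{1g},{}^1E_u)-a_{1g}-b_{1g}-b_{2g}-e_u$ problem without a variational
ansatz. The picture of Ref.~\cite{MP} is extended and corrected as follows.

1. The ground state is always $A_{1g}$ or $E_u$. Conditions
(\ref{ca})--(\ref{cc}) identify it at every coupling strength, even where the
splitting is exponentially small.

2. The exact tunnel exponents are $S_q$ and $S_\pm$. Gaussian overlaps do not
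in general reproduce them.

3. The $\Sigma$ level is not always the highest. Every four-well AP with
$c^2>1/2$ admits both orders a) and b), depending on the frequencies.

4. The inversion of the bare order is real. For a slow $e_u$ mode the singlet
is lowest for every four-well AP. For nearly degenerate rhombic modes it is
lowest except in the narrow strip given by Eq.~(\ref{cstar}).

We have not included the spin-orbit mixing with the $^3E_u$ term or quadratic
vibronic coupling. We have not found the pre-exponential factors, which decide
the order when the two least lengths coincide. Nor have we shown that, for
general parameters, the singlet and the doublet cross only once as $\Delta$
varies.

\begin{thebibliography}{99}
\bibitem{MP} A.S. Moskvin and Yu.D. Panov, {\it The Singlet-Triplet
Pseudo-Jahn-Teller Centers in Copper Oxides}, arXiv:cond-mat/9811293.
\bibitem{Ham} F.S. Ham, Phys. Rev. Lett. {\bf 58}, 725 (1987).
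\bibitem{Manini} N. Manini and P. De Los Rios, J. Phys.: Condens. Matter
{\bf 10}, 8485 (1998).
\bibitem{Koizumi} H. Koizumi and I.B. Bersuker, Phys. Rev. Lett. {\bf 83},
3009 (1999).
\bibitem{BP} I.B. Bersuker and V.Z. Polinger, {\it Vibronic Interactions in
Molecules and Crystals} (Springer, Berlin, 1989).
\bibitem{HH} M. Hirokawa and F. Hiroshima, arXiv:1207.4020.
\bibitem{Iwahara} N. Iwahara, {\it Level ordering in the linear $E\otimes e$
dynamic Jahn-Teller model}, arXiv:2610.38190.
\bibitem{Simon2} B. Simon, Ann. Math. {\bf 120}, 89 (1984).
\bibitem{HS} B. Helffer and J. Sj\"ostrand, Commun. Partial Differ. Equations
{\bf 9}, 337 (1984).
\bibitem{Martinez} A. Martinez, Ann. Inst. H. Poincar\'e, Phys. Th\'eor.
{\bf 50}, 239 (1989).
\bibitem{OP} U. \"Opik and M.H.L. Pryce, Proc. R. Soc. London A {\bf 238}, 425
(1957).
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics
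IV} (Academic, New York, 1978), Secs. XII.2 and XIII.12.
\bibitem{Feynman} R.P. Feynman, Phys. Rev. {\bf 97}, 660 (1955).
\bibitem{ZJ} J. Zinn-Justin, {\it Quantum Field Theory and Critical Phenomena},
4th ed. (Oxford University Press, 2002).
\bibitem{Simon1} B. Simon, Ann. Inst. H. Poincar\'e A {\bf 38}, 295 (1983).
\bibitem{DZ} A. Dembo and O. Zeitouni, {\it Large Deviations Techniques and
Applications}, 2nd ed. (Springer, New York, 1998), Secs. 4.3 and 5.2.
\bibitem{BT} A. Baernstein and B.A. Taylor, Duke Math. J. {\bf 43}, 245 (1976).
\end{thebibliography}

\end{document}
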